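\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\vj}{\vec{j}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Edge-covers from a single simplex]{Edge-covers in $d$-interval hypergraphs\\ from a single simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that, however each of $d$ unit intervals is cut into $n$ cells, some edge of a given $d$-interval hypergraph contains a cell from each of them. Aharoni, Holzman and Zerbib proved that $(1+\ln d)n$ edges then suffice to cover all the intervals, and that $n$ suffice when $d=2$. We give a short proof. The earlier proofs use covering theorems for products of simplices and end with a passage to the limit. Ours makes the partition an explicit function of a probability distribution, and applies Sperner's classical covering theorem once, on one simplex.
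\end{abstract}

\maketitle

\section{Introduction}

Let $U^1,\ldots,U^d$ be disjoint copies of $[0,1]$, and let $V$ be their union. A \emph{$d$-interval} is a subset of $V$ that meets every $U^i$ in a non-empty closed interval. A \emph{$d$-interval hypergraph} $H=(V,E)$ is given by a finite set $E$ of $d$-intervals, its \emph{edges}. The \emph{edge-covering number} $\rho(H)$ is the least number of edges whose union is $V$.

A \emph{$d\times n$-partition} of $V$ is a choice of cut points $0=c^i_0\le c^i_1\le\cdots\le c^i_n=1$ in each $U^i$. They divide $U^i$ into the $n$ \emph{cells}
\[
[0,c^i_1),\ (c^i_1,c^i_2),\ \ldots,\ (c^i_{n-1},1]
\]
(for $n=1$ the only cell is $U^i$). We call the $j$-th of these the cell $(i,j)$. It is empty exactly when its length $c^i_j-c^i_{j-1}$ is zero. Write $[n]=\{1,\ldots,n\}$. For $\vj=(j_1,\ldots,j_d)\in[n]^d$, the $\vj$-th \emph{$d$-cell} is the union of the cells $(1,j_1),\ldots,(d,j_d)$. A $d$-cell is \emph{good} if it is contained in an edge of $H$.

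Tardos \cite{tardos} and Kaiser \cite{kaiser} showed, in effect, that $H$ has a large matching if every $d\times n$-partition has a $d$-cell that contains an edge. Aharoni, Holzman and Zerbib reversed the containment and obtained a small edge-cover.

\begin{theorem}[{\cite[Theorem 1.6]{AHZ}}]\label{main}
Let $H$ be a $d$-interval hypergraph and $n$ a positive integer, and suppose that every $d\times n$-partition has a good $d$-cell. Then there are a $d\times n$-partition and a set $H_0$ of at most $(1+\ln d)n$ edges of $H$ such that each cell of the partition is contained in a member of $H_0$. In particular, $\rho(H)\le(1+\ln d)n$. For $d=2$, both statements hold with $n$ in place of $(1+\ln d)n$.
\end{theorem}

We know of two earlier proofs. Both work on the space of all partitions, which is a product of $d$ simplices. The proof in \cite{AHZ} replaces goodness by a continuous approximation depending on a parameter $\varepsilon$, and builds $dn$ auxiliary sets from it. It checks a boundary condition for these sets by comparing distances, applies a theorem of Peleg \cite{peleg} on products of simplices, and finally lets $\varepsilon\to0$. Nyman, Su and Zerbib \cite[Theorem 1.3]{NSZ} prove a fair division extension of the theorem. They triangulate the product, modify a labeling on its boundary, apply the polytopal Sperner lemma of \cite{DPS}, and pass to the limit over finer triangulations. Each proof finds a probability distribution on good $d$-cells that gives every cell, empty or not, probability exactly $1/n$, and rounds it to a cover.

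Less than this is needed. Empty cells do not have to be covered, and since we are counting cells, a probability slightly below $1/n$ serves as well as $1/n$. We therefore start from the distribution and let it determine the partition: the length of a cell is proportional to the amount by which its probability exceeds a fixed threshold just below $1/n$. Every non-empty cell then has large probability by construction. It remains only to find a distribution supported on the good $d$-cells of its own partition. This is immediate from Sperner's covering theorem for one simplex, which is the tool that \cite{AHZ} uses for $d=1$. There is no boundary condition to verify and no limit to take.

The final rounding is standard, and is essentially the one used in \cite{AHZ,NSZ}. Letting a length grow with an excess is modeled on the price adjustment in equilibrium theory \cite{gale} and on Nash's fixed point map \cite{nash}; see \cite{KY} for the link between such arguments and covering theorems.

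Section \ref{tools} collects the classical tools. We include their short proofs, so that only Brouwer's fixed point theorem and K\H{o}nig's matching theorem are taken as known. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{loss}, which the proof does not need, comments on the case $d=3$.

\section{Tools for covering}\label{tools}

For a finite non-empty set $T$, let $\Delta(T)$ be the simplex of probability distributions $p=(p_t)_{t\in T}$ on $T$. Brouwer's theorem says that every continuous map from $\Delta(T)$ to itself has a fixed point. We use it through the following form of Sperner's covering theorem, also known as the dual KKM theorem. The cyclic shift in the proof is a known device; see for example \cite{FHM,NSZ}.

\begin{theorem}[Sperner \cite{sperner}]\label{sperner}
If closed sets $Z_t$, $t\in T$, cover $\Delta(T)$, then there is $p\in\Delta(T)$ such that $p\in Z_t$ whenever $p_t>0$.
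\end{theorem}

\begin{proof}
We need a point common to the non-empty closed sets $B_t=Z_t\cup\{p: p_t=0\}$. Suppose there is none. Identify $T$ with the integers modulo $|T|$, and define a continuous map $f:\Delta(T)\to\Delta(T)$ by
\[
f(p)_{t+1}=\frac{\dist(p,B_t)}{\sum_{u\in T}\dist(p,B_u)}.
\]
Let $p$ be a fixed point of $f$. If $p\in B_t$ then $p_{t+1}=0$, and so $p\in B_{t+1}$. As $p$ lies in some $B_t$, it lies in all of them, a contradiction.
\end{proof}

Part (a) of the next lemma is the usual analysis of the greedy algorithm, as in Lov\'asz \cite{lovasz}. Part (b) uses K\H{o}nig's theorem \cite{konig}: in a finite bipartite graph, the largest size of a matching equals the smallest size of a vertex set meeting all edges.

\begin{lemma}\label{rounding}
Let $N$ be a set of at most $dn$ elements, and let $\F$ be a family of subsets of $N$. Suppose that for every non-empty $S\subseteq N$, some member of $\F$ contains at least $|S|/n$ elements of $S$. Then:
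\begin{itemize}
\item[(a)] $N$ is covered by at most $(1+\ln d)n$ members of $\F$.
\item[(b)] If $N$ splits into two parts, and each member of $\F$ has at most one element in each part, then $N$ is covered by at most $n$ members of $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Repeatedly choose a member that covers as many new elements as possible. If it covers $k$ new elements, charge $1/k$ to each of them. List the elements as $v_1,v_2,\ldots$, from the last one covered to the first, breaking ties arbitrarily. Just before the step that covers $v_t$, at least $t$ elements are uncovered, so that step has $k\ge\lceil t/n\rceil$. The number of chosen members is the total charge, which is at most
\[
\sum_{t=1}^{dn}\frac{1}{\lceil t/n\rceil}=n\Bigl(1+\frac12+\cdots+\frac1d\Bigr)\le(1+\ln d)n.
\]

(b) The two-element members of $\F$ form a bipartite graph on $N$, and every set of more than $n$ vertices contains an edge of this graph. Hence a set meeting all edges has at least $|N|-n$ vertices, and by K\H{o}nig's theorem there is a matching $M$ with $|M|\ge|N|-n$. Each of the $|N|-2|M|$ unmatched vertices lies in a member of $\F$ (take $|S|=1$). Adding one such member for each of them to $M$ gives a cover of size at most $|N|-|M|\le n$.
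\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\Delta=\Delta([n]^d)$, and fix the threshold
\[
\theta=\frac{d}{dn+1}<\frac1n.
\]
For $p\in\Delta$, let $p^i_j=\sum_{\vj:\,j_i=j}p_{\vj}$ be the probability that a $d$-cell chosen according to $p$ uses the cell $(i,j)$. Let $\Pi(p)$ be the $d\times n$-partition in which the cell $(i,j)$ has length
\[
\frac{\max(p^i_j-\theta,\,0)}{\sum_{\ell=1}^n\max(p^i_\ell-\theta,\,0)}.
\]
The denominator is positive, since $\sum_\ell p^i_\ell=1>n\theta$. Thus the cut points of $\Pi(p)$ depend continuously on $p$, and
\begin{equation}\label{heavy}
p^i_j>\theta\quad\text{for every non-empty cell $(i,j)$ of $\Pi(p)$.}
\end{equation}

For $\vj\in[n]^d$, put
\[
Z_{\vj}=\{p\in\Delta:\text{ the $\vj$-th $d$-cell of $\Pi(p)$ is good}\}.
\]
A cell with endpoints $c\le c'$ lies in $[a,b]$ if and only if $c=c'$ or $a\le c\le c'\le b$. This is a closed condition and $E$ is finite, so the sets $Z_{\vj}$ are closed. By hypothesis they cover $\Delta$. Theorem \ref{sperner} therefore gives a point $p$ such that
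\begin{equation}\label{good}
\text{the $\vj$-th $d$-cell of $\Pi(p)$ is good whenever $p_{\vj}>0$.}
\end{equation}
We show that $\Pi(p)$ is the required partition.

Let $N$ be the set of its non-empty cells. Let $F_{\vj}$ be the set of non-empty cells among $(1,j_1),\ldots,(d,j_d)$, and let $\F=\{F_{\vj}:p_{\vj}>0\}$. For every non-empty $S\subseteq N$, \eqref{heavy} and $|S|\le dn$ give
\[
n\sum_{\vj}p_{\vj}\,|F_{\vj}\cap S|
=n\sum_{(i,j)\in S}p^i_j
>n\theta|S|
=|S|-\frac{|S|}{dn+1}
>|S|-1.
\]
Hence some $F\in\F$ has $n|F\cap S|>|S|-1$. Both sides are integers, so $|F\cap S|\ge|S|/n$.

By Lemma \ref{rounding}(a), at most $(1+\ln d)n$ members of $\F$ cover $N$. If $d=2$, then at most $n$ members do, by Lemma \ref{rounding}(b) with $N$ split between $U^1$ and $U^2$. For each member of the cover, \eqref{good} provides an edge of $H$ containing all its cells. Let $H_0$ be the set of these edges. Every non-empty cell lies in a member of $H_0$, and so, trivially, does every empty cell. Finally, the union of $H_0$ is closed and misses at most the finitely many cut points, so it is all of $V$. Thus $\rho(H)\le|H_0|$. \hfill$\square$

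\section{Is anything lost by the threshold?}\label{loss}

The earlier proofs produce a fractional cover of weight exactly $n$, to which any better rounding theorem can be applied. In our proof, \eqref{heavy} shows that the weights $p_{\vj}/\min_{(i,j)\in N}p^i_j$ on the sets $F_{\vj}$ form a fractional cover of $N$, that is, each cell of $N$ receives weight at least $1$. Its total weight is less than $1/\theta=n+1/d$.

This is also enough for the sharp constant when $d=3$. For that case, \cite[Section 5]{AHZ} proves $\rho(H)<\frac74n$, gives an example with $n=2$ and $\rho(H)=3$, and suggests that the bound $\frac32n$ may hold. Berger and Holzman \cite[Theorem 1.2]{BH} have since shown that if a family of sets of size at most $3$ has a fractional cover of weight $w$, then it has a cover of size at most $\frac32w$. Using their result in place of Lemma \ref{rounding} gives $|H_0|<\frac32(n+\frac13)$. Thus $2|H_0|<3n+1$, and so $\rho(H)\le|H_0|\le\frac32n$. This improvement is due to their theorem, and follows equally from the fractional cover constructed in \cite{AHZ}.

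\end{document}
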